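\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Outside nested decompositions and single-pair determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin extended the Hamel--Goulden formula by writing $p_{1^r}(X)s_{\lambda/\mu}(X)$ as a determinant of Schur functions of thickened strips. We give a short proof that starts from the tableau definition of Schur functions. The Cauchy--Binet formula splits the determinant along the diagonals of $\lambda/\mu$. A $2\times2$ block of boxes then contributes a single-pair matrix, whose determinant is found by one row operation and supplies the factors $p_1(X)$. Strips that start or end at a shared corner are included. We also show that the theorem needs a hypothesis left tacit in its original statement, namely that no strip stops short.
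\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The Jacobi--Trudi determinant, its dual, and the determinants of Giambelli and of Lascoux and Pragacz \cite{LP} all express a Schur function through the strips of a decomposition of its diagram. Hamel and Goulden \cite{HG} showed that they are instances of one formula, which Chen, Yan and Yang \cite{CYY} recast in terms of cutting strips. We state it now and give the definitions in Subsection~\ref{ss:dec}.

\begin{theorem}[\cite{HG}]\label{T:HG}
For an outside decomposition $(\theta_1,\ldots,\theta_g)$ of an edgewise connected skew shape $\lambda/\mu$,
\[
s_{\lambda/\mu}(X)=\det[s_{\theta_i\#\theta_j}(X)]_{i,j=1}^g .
\]
\end{theorem}

Jin \cite{Jin} allowed the strips to contain $2\times 2$ blocks and to share corners. Her proof encodes tableaux as double lattice paths, counts the separable families by a bijection, and cancels the others by an involution with five cases. Kim and Yoo \cite[Theorem 5.4]{KY} later derived another generalization of Theorem~\ref{T:HG} from Jacobi--Trudi determinants and Bazin's identity. As they note, it yields Jin's theorem when her enriched diagrams are not needed, that is, when no strip starts or ends at a shared corner.

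\subsection{Main results}
We give a direct proof of Jin's theorem \cite[Theorem 1.2]{Jin}, including the case of enriched diagrams.

\begin{theorem}\label{T:main}
Let $\Phi=(\Theta_1,\ldots,\Theta_g)$ be a maximal outside nested decomposition of an edgewise connected skew shape $\lambda/\mu$, and let $r=\sum_i|\Theta_i|-|\lambda/\mu|$. Then
\begin{equation}\label{E:main}
p_{1^r}(X)\,s_{\lambda/\mu}(X)=\det[s_{\Theta_i\#\Theta_j}(X)]_{i,j=1}^g ,
\end{equation}
where an entry is $1$ if $\Theta_i\#\Theta_j$ is empty and $0$ if it is undefined.
\end{theorem}

\emph{Maximal} means that no strip can be prolonged inside $\lambda/\mu$ along the cutting strip. The word does not occur in Jin's statement, but without it the statement is false. Cutting $(3,3)$ into $(3,2)$ and a single box satisfies her definition as worded, and gives the determinant $s_{(3,3)}-s_{(2,2,2)}$. Her proof assumes maximality tacitly, and every decomposition to which she applies the theorem is maximal; see Section~\ref{S:max}. This is the only hypothesis we add.

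Write $f^{D}$ for the number of standard Young tableaux of shape $D$. As in \cite{Jin}, the theorem has the following consequence.

\begin{corollary}\label{C:main}
Under the same hypotheses, and with the same convention for empty and undefined shapes,
\[
f^{\lambda/\mu}=|\lambda/\mu|!\,\det\left[\frac{f^{\Theta_i\#\Theta_j}}{|\Theta_i\#\Theta_j|!}\right]_{i,j=1}^g .
\]
\end{corollary}

The only outside result used to prove Theorem~\ref{T:main} is the Cauchy--Binet formula. In particular we assume neither Theorem~\ref{T:HG} nor the Jacobi--Trudi identity. The tools are classical. Baryshnikov and Romik \cite{BR} slice tableaux along diagonals and apply transfer operators. Applying Cauchy--Binet to a product of transfer matrices is the algebraic form of the Lindstr\"om--Gessel--Viennot method \cite{GV} used in \cite{HG,Jin}, and it is standard that interlacing is detected by a determinant of zeros and ones. Lemma~\ref{L:GK} is due to Gantmacher and Krein \cite[Chapter II]{GK}. Our contribution is to observe that a $2\times2$ block has a single-pair kernel, so that their lemma replaces both Jin's bijection and her involution.

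\subsection{Paper outline}
Subsections~\ref{ss:sym} and~\ref{ss:dec} contain the definitions. Section~\ref{S:proof} proves Theorem~\ref{T:main} and Corollary~\ref{C:main}. Section~\ref{S:max}, which is not needed for the proof, shows that maximality cannot be dropped.

\subsection{Partitions and symmetric functions}\label{ss:sym}
\begin{itemize}
\item The box $(s,t)$ lies in row $s$ from the top and column $t$ from the left. Its \emph{content} is $t-s$, and the boxes of one content form a \emph{diagonal}.
\item A skew diagram is \emph{convex}: if it contains $(s,t)$ and $(s',t')$ with $s\le s'$ and $t\le t'$, it contains the rectangle they span.
\item \emph{Connected} always means edgewise connected. A connected skew diagram \emph{starts} at its box of least content and \emph{ends} at its box of greatest content. A box is on the \emph{left perimeter} if its left neighbour is not in the diagram, and similarly for the other three sides.
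\item A \emph{tableau} is a filling whose entries increase weakly along rows and strictly down columns. By convexity they also increase strictly down diagonals. An entry $w$ has weight $x_w$, and $s_D(X)$ is the total weight of the tableaux of shape $D$.
\item It suffices to prove \eqref{E:main} for $X=(x_1,\ldots,x_N)$ with $N$ arbitrary. We call $1,\ldots,N$ \emph{letters}, and write $p_1=x_1+\cdots+x_N$, so that $p_{1^r}=p_1^r$.
\item $\chi(P)$ is $1$ if the statement $P$ is true and $0$ otherwise.
\end{itemize}

\subsection{Outside nested decompositions}\label{ss:dec}
From now on $D=\lambda/\mu$ is connected. The notions in this subsection are Jin's, except for Definition~\ref{D:max} and the words thick, thin and link.

\begin{definition}[thickened strip]
A \emph{thickened strip}, or briefly a \emph{strip}, is a connected skew diagram with no $2\times3$ or $3\times2$ block. In a strip with more than one box, an \emph{upper corner} is a box with no neighbour in the strip above it or to its left. A \emph{lower corner} is a box with none below it or to its right.
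\end{definition}

\begin{definition}[outside thickened strip decomposition]
This is a sequence $\Phi=(\Theta_1,\ldots,\Theta_g)$ of strips with union $D$, each starting on the left or bottom perimeter of $D$ and ending on the right or top perimeter. A box common to two strips must be a lower corner of one and an upper corner of the other. In each of the two it must be the starting box, the ending box, or part of a $2\times2$ block.
\end{definition}

A box is \emph{special} if it is common to two strips, or is the northwest or southeast box of a $2\times2$ block of some strip. A content is \emph{thick} if some special box has that content, and \emph{thin} otherwise. We apply these words to boxes as well. A thin box of $D$ lies in exactly one strip.

If $c$ and $c+1$ are thin, a box of content $c$ \emph{goes right} or \emph{goes up} according to the position of the next box of its strip. An ending box goes up if it is on the top perimeter. Otherwise it is on the right perimeter, and goes right.

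\begin{definition}[outside nested decomposition]\label{D:nested}
$\Phi$ is \emph{nested} if
\begin{enumerate}
\item all thick boxes of $D$ are special, and no two thick contents are consecutive;
\item whenever $c$ and $c+1$ are thin, the boxes of content $c$ all go right or all go up.
\end{enumerate}
\end{definition}

\begin{remark}
Jin requires, for every $c$, either the conclusion of (2) or that all boxes of one of the contents $c$, $c+1$ be special. Her definition of $\#$ also requires the cutting strip to be a thickened strip, which says that no two thick contents are consecutive. Together these are (1) and (2). We treat an unshared starting or ending box as non-special, as her examples do.
\end{remark}

Let $c_0<c_1<\cdots<c_\ell$ be the thin contents from one below the least content of $D$ to one above the greatest. The \emph{cutting strip} $H$ has one box of each content $c_k$. Its part from content $c_{k-1}$ to content $c_k$ is the $k$-th \emph{link}. This link is a $2\times2$ block if $c_k=c_{k-1}+2$. Otherwise it is a horizontal or a vertical domino, according as the boxes of content $c_{k-1}$ go right or up (horizontal if there are none). This is Jin's thickened cutting strip, prolonged at the ends where necessary. \emph{Translates} are always taken along the diagonals. A thin box lies in exactly one translate of $H$, and a thick box in two.

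For boxes $u,v$ of $H$ with contents $c(u),c(v)$, define the \emph{segment} $[u,v]$ as follows. If $u=v$ or $c(u)<c(v)$, it consists of $u$, $v$ and all boxes of $H$ with content strictly between. If $c(u)>c(v)+1$, it is undefined. In the remaining cases it is empty.

Every $\Theta_i$ has a thin box and is a translate of a segment $[u_i,v_i]$. Indeed, $\Theta_i$ follows the dominoes by (2). If it has only one box of some thick content, that box is shared by (1), and so is the starting or ending box of $\Theta_i$. We put
\[
\Theta_i\#\Theta_j=[u_j,v_i].
\]

\begin{definition}[maximal]\label{D:max}
A nested $\Phi$ is \emph{maximal} if each $\Theta_i$ is a connected component of $D\cap H'$, where $H'$ is the translate of $H$ containing $\Theta_i$.
\end{definition}

If a translate of a domino link lies in $D$, its first box goes towards its second. The first box is therefore not an ending box, and both lie in one strip. So maximality only concerns strips that start or end on or next to a thick diagonal. An \emph{outside decomposition} is a $\Phi$ with no special boxes. It is nested \cite{CYY} and hence maximal, so Theorem~\ref{T:main} contains Theorem~\ref{T:HG}.

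\begin{example}\label{X:good}
Let $D=(3,3)$, let $\Theta_1$ be the diagram $(3,2)$, and let $\Theta_2$ consist of the last two boxes of the second row. The only thick content is $0$, and $r=1$. The theorem says that $p_1s_{(3,3)}=s_{(3,2)}s_{(2)}-s_{(3)}s_{(2,2)}$.
\end{example}

\section{Proof of Theorem~\ref{T:main} and Corollary~\ref{C:main}}\label{S:proof}

There are three steps. We attach a kernel to each link, we evaluate one determinant for each link, and we multiply these determinants by Cauchy--Binet.

\subsection{From links to kernels}\label{ss:link}
Fix a link, running from content $c$ to content $d$. Let $\Lambda_1,\ldots,\Lambda_n$, from northwest to southeast, be those of its translates that have a box of content $c$ or $d$ in $D$. Let $\alpha_i$ and $\gamma_i$ be the boxes of $\Lambda_i$ of contents $c$ and $d$. So $\Lambda_i$ is one of
\[
\begin{array}{|c|c|}\hline \alpha_i&\gamma_i\\ \hline\end{array}\qquad\qquad
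\begin{array}{|c|}\hline \gamma_i\\ \hline \alpha_i\\ \hline\end{array}\qquad\qquad
\begin{array}{|c|c|}\hline \phantom{\alpha_i}&\gamma_i\\ \hline \alpha_i&\\ \hline\end{array}\;.
\]
We say that $\Lambda_i$ \emph{lacks} a box if that box is not in $D$.

\begin{lemma}\label{L:link}
The translates $\Lambda_i$ are consecutive and lie in $D$, except that $\Lambda_1$ may lack its northwest box and $\Lambda_n$ its southeast box. A block that lacks such a box lacks exactly one more, namely $\alpha_i$ or $\gamma_i$. The sets $\Lambda_i\cap D$ lie in $n$ different strips, and no other strip has a box with content in $[c,d]$.
\end{lemma}

\begin{proof}
The southeast box of a translate is weakly northwest of every box of the next. By convexity the $\Lambda_i$ are consecutive, and for $n\ge2$ the diagram $D$ contains the southeast box of $\Lambda_1$, the northwest box of $\Lambda_n$, and all of $\Lambda_2,\ldots,\Lambda_{n-1}$.

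A block $\Lambda_i$ cannot lack both of its thick boxes. Since $\alpha_i$ or $\gamma_i$ is in $D$, convexity would then exclude their whole diagonal from $D$. So for every link $\Lambda_i\cap D$ is connected, and by maximality it lies in one strip. That strip is a segment. Hence for a block, $\Lambda_i\cap D$ is either all of $\Lambda_i$, or one thick box together with one of $\alpha_i,\gamma_i$.

Different $\Lambda_i$ give different strips, because they lie in different translates of $H$. Finally, a strip with a box of content strictly between $c$ and $d$ also has one of content $c$ or $d$.
\end{proof}

We say that these $n$ strips \emph{meet} the link. The strip through $\Lambda_i$ \emph{starts in} the link if $\alpha_i\notin D$, and \emph{ends in} it if $\gamma_i\notin D$. Give the missing box $\alpha_i$ or $\gamma_i$ the value $-\infty$ if $\Lambda_i$ lacks its northwest box, and $+\infty$ if it lacks its southeast box. By Lemma~\ref{L:link} each of these values is used at most once, $-\infty$ only for $i=1$ and $+\infty$ only for $i=n$.

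For $0\le w\le N$ put
\[
A(w)=x_1+\cdots+x_w,\qquad B(w)=x_{w+1}+\cdots+x_N,
\]
and put $A(-\infty)=B(+\infty)=1$. The \emph{kernel} of the link is
\[
K(y,z)=\begin{cases}
\chi(y\le z)&\text{for a horizontal domino,}\\
\chi(y>z)&\text{for a vertical domino,}\\
A(\min(y-1,z))\,B(\max(y-1,z))&\text{for a block.}
\end{cases}
\]
It has the following meaning.
\begin{itemize}
\item[(K1)] If $y,z$ are letters, $K(y,z)$ is the total weight of the thick entries over all tableaux on the link with entries $y$ and $z$ at contents $c$ and $d$. For a block, the upper corner must be $<y$ and $\le z$, and the lower corner must be $\ge y$ and $>z$.
\item[(K2)] If $y$ is the infinite value of a strip $\Theta_j$ that starts in the link and $z$ is a letter, the same holds for the part of the link from $u_j$ onwards. Likewise, if $z$ is the value of a strip $\Theta_i$ that ends in the link and $y$ is a letter, it holds for the part up to $v_i$. In each case $K=1$ for a domino, and for a block the absent corner contributes $A(-\infty)=1$ or $B(+\infty)=1$.
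\item[(K3)] If $y$ and $z$ are both such infinite values, they are opposite and $K(y,z)=1$. Here $[u_j,v_i]$ is empty, because $u_j,v_i$ are the two boxes of a domino in reverse order, or the two thick boxes of a block.
\end{itemize}

\subsection{The determinant of one link}
A kernel of the form taken by $K$ for a block is called a \emph{single-pair} kernel.

\begin{lemma}[\cite{GK}]\label{L:GK}
Let $A,B$ be any functions from a totally ordered set to a commutative ring, and let $G(a,b)=A(\min(a,b))B(\max(a,b))$. For $a_1<\cdots<a_n$ and $b_1<\cdots<b_n$, put $m_i=\min(a_i,b_i)$ and $M_i=\max(a_i,b_i)$. Then
\[
\det[G(a_i,b_j)]_{i,j=1}^n=A(m_1)B(M_n)\prod_{i=1}^{n-1}\chi(M_i<m_{i+1})\bigl(A(m_{i+1})B(M_i)-A(M_i)B(m_{i+1})\bigr).
\]
\end{lemma}

\begin{proof}
We may regard the values of $A$ and $B$ as indeterminates. The case $n=1$ is clear. For $n\ge2$, transpose if necessary so that $m_2=a_2\le b_2$. Subtract $A(a_1)/A(a_2)$ times the second row from the first. This clears the entry in every column with $b_j\ge a_2$, and so in every column $j\ge2$. If $M_1\ge m_2$, that is, $b_1\ge a_2$, it clears the whole row. Otherwise the first entry becomes
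\[
A(m_1)B(M_1)-\frac{A(a_1)A(b_1)B(a_2)}{A(a_2)}
=\frac{A(m_1)}{A(m_2)}\bigl(A(m_2)B(M_1)-A(M_1)B(m_2)\bigr).
\]
Expand along the first row and use induction.
\end{proof}

Fill the boxes of $D$ of contents $c$ and $d$ with letters, increasing strictly down each diagonal. Let $y_i$ and $z_i$ be the values of $\alpha_i$ and $\gamma_i$, infinite for missing boxes. Then $y_1<\cdots<y_n$ and $z_1<\cdots<z_n$. Let $W$ be the total weight of the thick entries over all ways to complete this filling to a tableau on the boxes of $D$ with content in $[c,d]$. For a domino, $W$ is $1$ or $0$.

\begin{proposition}\label{P:link}
We have $\det[K(y_i,z_j)]_{i,j=1}^n=p_1^{\rho}\,W$, where $\rho$ is the number of shared boxes with content between $c$ and $d$.
\end{proposition}

\begin{proof}
For a horizontal domino, each row has the form $(0,\ldots,0,1,\ldots,1)$, and the number of zeros increases weakly with $i$. The determinant vanishes unless the rows are distinct and nonzero. In that case row $i$ has exactly $i-1$ zeros, and the determinant is $1$. So it equals
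\[
\chi(y_1\le z_1<y_2\le z_2<\cdots<y_n\le z_n).
\]
These are the tableau conditions, since any inequality with an infinite term holds automatically. For a vertical domino, the same argument applied to the columns gives $\chi(z_1<y_1\le z_2<\cdots\le z_n<y_n)$, which again is $W$. In both cases $\rho=0$.

For a block, let $\beta_{i-1}$ and $\beta_i$ be the northwest and southeast boxes of $\Lambda_i$. The shared boxes are $\beta_1,\ldots,\beta_{n-1}$, so $\rho=n-1$. Put $m_i=\min(y_i-1,z_i)$ and $M_i=\max(y_i-1,z_i)$. The tableau conditions say that the entry of $\beta_i$ is $>M_i$ if $i\ge1$, and is $\le m_{i+1}$ if $i<n$. Hence
\[
W=A(m_1)B(M_n)\prod_{i=1}^{n-1}\chi(M_i<m_{i+1})\bigl(A(m_{i+1})-A(M_i)\bigr).
\]
This remains correct when $\beta_0$ or $\beta_n$ is missing, since then $m_1=-\infty$ or $M_n=+\infty$ respectively. For $1\le i<n$ both $M_i$ and $m_{i+1}$ are finite, and $B=p_1-A$ at finite arguments. Therefore
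\[
A(m_{i+1})B(M_i)-A(M_i)B(m_{i+1})=p_1\bigl(A(m_{i+1})-A(M_i)\bigr).
\]
Now apply Lemma~\ref{L:GK} with $a_i=y_i-1$ and $b_i=z_i$.
\end{proof}

\subsection{Multiply the links}
For $0\le k\le\ell$, let $\Omega_k$ contain a symbol $i^*$ for each strip $\Theta_i$ with no box of content $c_k$. If $0<k<\ell$, let it also contain all the letters. Thus $\Omega_0=\Omega_\ell=\{1^*,\ldots,g^*\}$.

Define a matrix $L_k$ with rows indexed by $\Omega_{k-1}$ and columns by $\Omega_k$. If $\Theta_i$ does not meet the $k$-th link, then $L_k(i^*,i^*)=1$, and the rest of that row and column is zero. Every other row symbol belongs to a strip that starts in the link, and every other column symbol to a strip that ends in it. Let these symbols stand for their infinite values, and define the remaining entries by
\[
L_k(y,z)=K_k(y,z)\,x_z,
\]
where $K_k$ is the kernel of the $k$-th link and $x_{\pm\infty}=1$.

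\begin{lemma}\label{L:entry}
The $(j^*,i^*)$ entry of $L_1L_2\cdots L_\ell$ is $s_{\Theta_i\#\Theta_j}(X)$.
\end{lemma}

\begin{proof}
A nonzero term of this entry is given by a sequence of indices of the following kind. It stays at $j^*$ until the link in which $\Theta_j$ starts. It then runs through letters until the link in which $\Theta_i$ ends, where it passes to $i^*$ and stays there.

If the second of these links precedes the first, there is no such sequence, and $[u_j,v_i]$ is undefined. If the two links coincide, the entry is $1$ and $[u_j,v_i]$ is empty, by (K3). Otherwise the letters fill the thin boxes of $[u_j,v_i]$. By (K1) and (K2), the kernels impose the tableau conditions and sum over the entries of the thick boxes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:entry} and the Cauchy--Binet formula,
\begin{equation}\label{E:CB}
\det[s_{\Theta_i\#\Theta_j}(X)]_{i,j=1}^g=\sum_{U_1,\ldots,U_{\ell-1}}\ \prod_{k=1}^{\ell}\det L_k[U_{k-1},U_k].
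\end{equation}
Here $U_0=U_\ell=(1^*,\ldots,g^*)$, and $U_k$ runs over the $g$-element subsets of $\Omega_k$. Each $U_k$ may be ordered as we please, since it occurs in two factors.

In a nonzero term, $U_k$ contains every symbol $i^*$ of $\Omega_k$. Indeed, if all contents of $\Theta_i$ exceed $c_k$, the unit rows $i^*$ of $L_1,\ldots,L_k$ force $i^*$ successively into $U_1,\ldots,U_k$. If they are all below $c_k$, argue backwards from $U_\ell$ with the unit columns. So $U_k$ has one letter for each strip with a box of content $c_k$, that is, one for each box of $D$ of that content. Write these letters down that diagonal in increasing order. The sum \eqref{E:CB} now runs over all fillings of the thin boxes of $D$ that increase strictly down diagonals.

Order $U_k$ so that its $i$-th element is the letter of content $c_k$ in $\Theta_i$, or $i^*$ if there is none. In $L_k[U_{k-1},U_k]$, the strips that do not meet the link give an identity block. List the other strips from northwest to southeast. This permutes rows and columns in the same way, so no sign arises, and $\det L_k[U_{k-1},U_k]$ equals $\det[K_k(y_i,z_j)]$ times the weight of the letters of content $c_k$.

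Any two adjacent boxes of $D$ have their contents within one link, and the numbers $\rho$ of the links add up to $r$. By Proposition~\ref{P:link}, the term of \eqref{E:CB} indexed by a filling is therefore $p_1^r$ times the total weight of the tableaux of shape $D$ that extend it. Summing over the fillings gives $p_1^r\,s_D(X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
The exponential specialization \cite[Chapter 7]{Stanley} is a ring homomorphism on symmetric functions that sends $p_1$ to $1$ and every skew Schur function $s_E$ to $f^E/|E|!$. Apply it to \eqref{E:main}.
\end{proof}

\section{Decompositions that are not maximal}\label{S:max}

A strip can stop short next to a thick diagonal or on one, and either can make \eqref{E:main} false. Both examples below satisfy Definition~\ref{D:nested}, and also the definition of an outside nested decomposition as worded in the arXiv version of \cite{Jin}.

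\begin{example}\label{X:bad1}
Let $D=(3,3)$, let $\Theta_1$ be the diagram $(3,2)$, and let $\Theta_2$ be the last box of the second row. Both boxes of content $0$ are special, both boxes of content $1$ go right, and $r=0$. By Pieri's rule,
\[
\det\begin{bmatrix}s_{(3,2)}&s_{(2)}\\ s_{(2,2)}&s_{(1)}\end{bmatrix}=s_{(3,3)}-s_{(2,2,2)}\ne s_{(3,3)} .
\]
Prolonging $\Theta_2$ by one box gives the maximal decomposition of Example~\ref{X:good}.
\end{example}

\begin{example}\label{X:bad2}
Cut $D=(4,4)$ into the following sets of boxes:
\[
\{(1,1),(1,2)\},\quad \{(2,1),(2,2),(1,2)\},\quad \{(2,3),(1,3),(1,4)\},\quad \{(2,3),(2,4)\}.
\]
Here $r=2$, and the second and third strips split a block between them. At $X=(1,1,1)$,
\[
\det\begin{bmatrix}
s_{(2)}&s_{(3)}&s_{(1)}&1\\
s_{(1,1)}&s_{(2,1)}&1&s_{(1)}\\
s_{(3,2)}&s_{(4,3)/(1)}&s_{(2,1)}&s_{(3)}\\
s_{(2,2)}&s_{(3,2)}&s_{(1,1)}&s_{(2)}
\end{bmatrix}
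=\det\begin{bmatrix}6&10&3&1\\3&8&1&3\\15&37&8&10\\6&15&3&6\end{bmatrix}=75,
\]
whereas $p_1^2s_{(4,4)}=135$.
\end{example}

Jin's argument presupposes that such strips do not occur, in three places.
\begin{itemize}
\item She remarks that the boxes just before a thick diagonal all go both right and up, which means that no strip ends there.
\item Her involution does not look for collisions on the line just after a thick diagonal. This is where the path of $\Theta_2$ in Example~\ref{X:bad1} would begin.
\item When a strip ends at a shared upper corner, she ends its path as for a box on the right perimeter, and similarly for the other shared ends. This is correct for maximal strips, but not for the second strip of Example~\ref{X:bad2}.
\end{itemize}
Her running example of a nested decomposition is maximal, as are the decompositions she uses to count $m$-strip tableaux. We do not determine which non-maximal decompositions happen to satisfy \eqref{E:main}.

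\end{document}
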